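# The exact upper and lower envelopes of positive self-similar Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient integral tests for the upper and lower envelopes, at $0$ and at $\infty$, of every positive self-similar Markov process that can be started from $0$ and does not return there. The boundary $h$ need only satisfy the classical condition that $h(t)/t$ is monotone. The tests lose no factor $1\pm\varepsilon$, assume no regular variation, and include oscillating processes. If the process has positive jumps, Kolmogorov's test holds with the density of the process in place of the Gaussian density. Without positive jumps that rule can fail, and we give the correct test in closed form. We also determine which of these processes obey a law of the iterated logarithm.

## 1. Introduction

### Setting

Let $\xi$ be an unkilled, non-deterministic Lévy process, and write $\Psi(z)=\log E e^{z\xi_1}$. For $x>0$, let $P_x$ be the law of its Lamperti transform
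$$X_t=x\exp \xi_{\tau(t/x)},\qquad \tau(t)=\inf\Big\{s:\int_0^s e^{\xi_r}dr>t\Big\}.$$
This is a positive self-similar Markov process of index $1$. Other positive indices reduce to this one by taking a power of $X$. Throughout we assume:

**(H)** $\xi$ is non-arithmetic, $\limsup_{s\to\infty}\xi_s=\infty$, and the ascending ladder height process $H$ of $\xi$ has finite mean $m_H$.

Among non-arithmetic processes that never hit $0$, this is exactly the condition for $P_x$ to have a non-degenerate weak limit $P_0$ as $x\downarrow0$ [CC, CKPR]. Under $P_0$ the process is self-similar and strong Markov, and $X_t>0$ for $t>0$.

The problem is to decide, for a given function $h$, whether $X_t>h(t)$, or $X_t<h(t)$, infinitely often (i.o.) as $t\to0$ or $t\to\infty$.

### Previous results

Exact answers are classical for special processes. For Bessel processes they are the tests of Kolmogorov, Dvoretzky–Erdős [DE] and Spitzer [Sp]; see also Motoo [Mo]. For stable subordinators they are due to Khintchine and Breiman [Br]. To my knowledge, the best general results are the following.

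* **Upper envelope** (Pardo [Pa]). Suppose $E\xi_1>0$. Let $S_1$ be the passage time of $X$ above $1$, and let $I_\xi=\int_0^\infty e^{-\xi_s}ds$. If $\int P_0(S_1<t/h(t))\,dt/t<\infty$, then $\limsup X_t/h(t)\le1$. If $\int P(I_\xi<t/h(t))\,dt/t=\infty$, then $\limsup X_t/h(t)\ge1$. These integrals do not match, even for stable subordinators. Without positive jumps, Pardo obtains a single integral and allows $E\xi_1=0$, but still loses a factor $1\pm\varepsilon$.
* **Lower envelope** (Chaumont and Pardo [CP]). For $E\xi_1>0$ there is a similar pair of tests. They also use two different integrals and lose a factor $1\pm\varepsilon$.
* **Laws of the iterated logarithm** were obtained in [Ri, CP, Pa] under regular variation hypotheses.

In [Pa, CP] the factor $1\pm\varepsilon$ is removed only when the relevant tails are comparable to regularly varying functions. The loss matters: an upper test with this factor cannot distinguish the dimensions of Bessel processes.

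### The main theorem

If $\xi$ has no positive jumps, put
$$x^+=\lim_{\theta\to\infty}\frac{\Psi(\theta)}\theta,\qquad F_+(x)=\sum_{n\ge1}\frac{(n-1)!\,x^n}{\Psi(1)\cdots\Psi(n)}\quad(0<x<x^+).$$
Otherwise put $x^+=\infty$ and let $p$ be the density of $X_1$ under $P_0$. We use the version of $p$ that is continuous near $\infty$, which exists by Lemma 4.

If $\xi$ is a subordinator, put
$$x^-=\lim_{\theta\to\infty}\frac{|\Psi(-\theta)|}\theta,\qquad F_-(x)=\sum_{n\ge1}\frac{\prod_{k=1}^{n-1}|\Psi(-k)|}{n!\,x^n}\quad(x>x^-).$$
Otherwise put $x^-=0$. A finite $x^+$ or a positive $x^-$ is the drift of $\xi$, so in all cases
$$x^-t\le X_t\le X_0+x^+t. \tag{1}$$

Define
$$\Lambda_+(x)=\begin{cases}x\,p(x)&\text{if $\xi$ has positive jumps,}\\ 1/F_+(x)&\text{otherwise,}\end{cases}$$
$$\Lambda_-(x)=\begin{cases}P(\xi\text{ goes below }\log x\text{ before it goes above }1)&\text{if $\xi$ is not a subordinator,}\\ 1/F_-(x)&\text{otherwise.}\end{cases}$$

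**Theorem 1.** Assume (H). Consider either $t\to0$ under $P=P_0$, or $t\to\infty$ under $P=P_{x_0}$ for any $x_0\ge0$. The integrals below are taken near the corresponding endpoint.

(a) If $h(t)/t<x^+$ and $h(t)/t$ tends monotonically to $x^+$, then
$$P\big(X_t>h(t)\text{ i.o.}\big)=0\text{ or }1\quad\text{according as}\quad\int\Lambda_+\Big(\frac{h(t)}t\Big)\frac{dt}t<\infty\text{ or }=\infty .$$

(b) If $h(t)/t>x^-$ and $h(t)/t$ tends monotonically to $x^-$, then
$$P\big(X_t<h(t)\text{ i.o.}\big)=0\text{ or }1\quad\text{according as}\quad\int\Lambda_-\Big(\frac{h(t)}t\Big)\frac{dt}t<\infty\text{ or }=\infty .$$

Monotonicity of $h(t)/t$ is the hypothesis of Kolmogorov's test. The $\varepsilon$-tests of [Pa, CP] also apply to increasing $h$ without this property; we do not treat such boundaries.

We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants near the relevant limit.

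**Corollary 2 (closed form).** Suppose $\xi$ has no positive jumps. For $\Psi(1)\le x<x^+$, let $\theta=\theta(x)\ge1$ solve $\Psi(\theta)=x\theta$. As $x\uparrow x^+$,
$$\Lambda_+(x)\asymp\sqrt{\theta\Psi'(\theta)-\Psi(\theta)}\ \exp\Big(-\int_{\Psi(1)}^x\frac{\theta(y)}y\,dy\Big).$$

**Corollary 3 (existence of iterated logarithm laws).** The following hold in each setting of Theorem 1, with all limits almost sure.

1. If $\xi$ has no positive jumps, then $\limsup X_t/\big(tF_+^{-1}(|\log t|)\big)=1$.
2. If $\xi$ has positive jumps, there is an $h$ as in Theorem 1(a) with $\limsup X_t/h(t)=1$ if and only if $\liminf_{x\to\infty}p(2x)/p(x)=0$.
3. If $\xi$ is a subordinator, then $\liminf X_t/\big(tF_-^{-1}(|\log t|)\big)=1$.
4. If $\xi$ is not a subordinator, then $\liminf X_t/h(t)\in\{0,\infty\}$ for every $h$ as in Theorem 1(b).

In particular, within this class of boundaries, a lower law of the iterated logarithm exists exactly when $X$ is increasing.

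### Examples

*Squared Bessel processes of dimension $\delta\ge2$.* Here $\Psi(\theta)=2\theta^2+(\delta-2)\theta$, so $\Lambda_+(x)\asymp x^{\delta/2}e^{-x/2}$. Also $\Lambda_-(x)\asymp x^{\delta/2-1}$ for $\delta>2$, and $\Lambda_-(x)\asymp1/|\log x|$ for $\delta=2$. These are the three classical tests.

*Spectrally negative stable processes conditioned to stay positive.* Let $S^\uparrow$ be the conditioned process for the Laplace exponent $\theta^\alpha$, $1<\alpha<2$. Then $X=(S^\uparrow)^\alpha$ has $\Psi(\theta)=\Gamma(\alpha\theta+\alpha)/\Gamma(\alpha\theta)$, and $\theta(x)=(x/\alpha^\alpha)^{1/(\alpha-1)}-\frac12+O(1/\theta)$. For $f$ tending monotonically to $\infty$, we find that $S^\uparrow_t>t^{1/\alpha}f(t)$ i.o. if and only if
$$\int \vartheta(t)^{\alpha-1/2}e^{-(\alpha-1)\vartheta(t)}\frac{dt}t=\infty,\qquad \vartheta=(f/\alpha)^{\alpha/(\alpha-1)} .$$
This refines Bertoin's law of the iterated logarithm [Be].

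*Failure of the density rule.* Let $\xi$ have unit drift and negative standard exponential jumps at rate $1$, so that $\Psi(\theta)=\theta^2/(1+\theta)$. Then $E_0X_1^n=\prod_{k\le n}\Psi(k)/k=1/(n+1)$, so $X_1$ is uniform on $[0,1]$. Thus $xp(x)\to1$ as $x\uparrow1$, whereas $\Lambda_+(x)\asymp1-x$.

### Method

Section 2 reduces both tests to the tails of the extremes of a stationary process over one regeneration cycle. This is Motoo's method [Mo], which was used for increasing processes in [Br, Ri]. We combine it with the splitting technique of [AN, Nu], since our process need not hit points.

The main work is to identify those tails. Section 3 shows that positive jumps force the density of $X_1$ to be regular on a scale where the fluctuations of $\xi$ are negligible. Section 4 treats the two cases in which the boundary is crossed continuously. Section 5 treats the lower envelope of non-monotone processes.

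The letters $c,C$ denote positive constants that may change from line to line.

## 2. Regeneration

For $y\in\mathbb R$ set
$$U_s=\log\Big(1+e^y\int_0^se^{\xi_r}dr\Big),\qquad Y_s=y+\xi_s-U_s. \tag{2}$$
Then $U_s=\int_0^se^{Y_r}dr$ and $U_\infty=\infty$. The process $Y$ is strong Markov with generator $\mathcal Gf=\mathcal Lf-e^yf'$, where $\mathcal L$ is the generator of $\xi$. Define $W$ by $W_{U_s}=Y_s$. We call $s$ *Lévy time* and $u=U_s$ *log time*.

By the Lamperti representation, under any $P_{x_0}$ the process
$$W_u=\log\big(e^{-u}X_{e^u}\big),\qquad u\ge0,$$
is this process started from $y=\log X_1$. Under $P_0$ it is defined for all $u\in\mathbb R$ and is stationary. Let $\pi$ be the law of $\log X_1$ under $P_0$.

**Lemma 1.** There is a probability measure $\nu$ with compact support in $(\log x^-,\log x^+)$, and there are randomized stopping times $N_1<N_2<\cdots$, such that for every starting point:

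(i) Each $N_k$ is finite and $Y_{N_k}$ has law $\nu$. The *cycles* $(Y_{N_k+s})_{0\le s<N_{k+1}-N_k}$ form a stationary one-dependent sequence, whose law does not depend on the starting point.

(ii) For each $L$ there are $n_L,c_L>0$ with the following property. At any finite stopping time $\sigma$ with $Y_\sigma\ge-L$, the conditional probability that some $N_k$ lies in $(\sigma,\sigma+n_L]$ is at least $c_L$.

(iii) With $R_k=U_{N_k}$, the mean $\mu=E(R_2-R_1)$ is finite.

*Proof.* The process $V=e^{-Y}$ satisfies $V_n=A_nV_{n-1}+B_n$, where the pairs $(A_n,B_n)$ are independent copies of $(e^{-\xi_1},e^{-\xi_1}\int_0^1e^{\xi_r}dr)$. Choose $(a,b)$ in their support with $a<1$ and $b>0$. Put $v_0=b/(1-a)$.

We claim that there are an open interval $O\ni v_0$, a compact interval $D\subset(0,\infty)$ and $\varepsilon>0$ such that
$$P(A_1v+B_1\in\cdot)\ge\varepsilon\,\mathrm{Unif}(D)\qquad(v\in O). \tag{3}$$
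If $\xi$ is continuous, $V$ is a non-degenerate diffusion with a continuous positive transition density, and (3) follows.

Otherwise, take a compact subset of $\mathbb R\setminus\{0\}$ of positive Lévy measure. Let $\xi'$ be $\xi$ with the jumps in that set removed. With positive probability exactly one such jump occurs in $[0,1]$; it has size $J$ and occurs at an independent uniform time $\zeta$. Given $(\xi',J)$, the variable $A_1$ is fixed, and
$$B_1=A_1\Big(\int_0^\zeta e^{\xi'_r}dr+e^J\int_\zeta^1e^{\xi'_r}dr\Big)$$
is a strictly monotone Lipschitz function of $\zeta$. Its conditional law therefore dominates a multiple of Lebesgue measure on an interval. So (3) holds conditionally for some $O,D,\varepsilon$ with rational data. One of these countably many choices works with positive probability, which proves (3).

Whenever $V_{n-1}\in O$, mark the integer $n$ with probability
$$\frac{\varepsilon\,d\mathrm{Unif}(D)}{dP(V_n\in\cdot\mid V_{n-1})}(V_n),$$
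using independent coins. Let the $N_k$ be the marked integers. Given the history up to time $n-1$ and the event that $n$ is marked, $V_n$ is uniform on $D$. Let $\nu$ be the image of $\mathrm{Unif}(D)$ under $-\log$. The process after $N_k$ is then independent of the history up to $N_k-1$, which contains cycles $1,\dots,k-2$. This gives (i), except for finiteness.

For (ii), there is $L'$ such that $V_{\lceil\sigma\rceil}\le L'$ with conditional probability bounded below. Some iterate of $v\mapsto av+b$ sends $[0,L']$ into $O$. The same holds for a composition of that many affine maps with coefficients close to $(a,b)$, and such coefficients occur with positive probability. The next integer is then marked with probability $\varepsilon$.

By scaling, $W_u$ converges in law to $\pi$ as $u\to\infty$. Hence almost surely $Y_s$ does not tend to $-\infty$. By (ii) and the conditional Borel–Cantelli lemma, there are infinitely many marks.

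Applying this under $P_0$ and using (1), we see that $\nu$ is carried by $[\log x^-,\log x^+]$. Replacing $D$ by its middle third puts the support in the interior.

Finally, let $K$ be compact with $\pi(K)>0$. By (ii), the Lévy time spent in $K$ during a cycle has finite mean, and so does the log time. If $\mu=\infty$, the ergodic theorem implies that the fraction of log time spent in $K$ tends to $0$. This contradicts stationarity under $P_0$. ∎

The ergodic theorem and stationarity give, for nonnegative path functionals $f$,
$$E_0f\big((W_v)_{v\ge0}\big)=\frac1\mu E\int_{R_1}^{R_2}f\big((W_{u+v})_{v\ge0}\big)\,du. \tag{4}$$

Let $\lambda_+(a)$ be the probability that a cycle visits $(a,\infty)$, and $\lambda_-(a)$ the probability that it visits $(-\infty,a)$.

**Lemma 2.** Theorem 1 holds with $\Lambda_\pm(x)$ replaced by $\lambda_\pm(\log x)$.

*Proof.* We prove (a); part (b) is symmetric. Write $h(t)=te^{b(|\log t|)}$ with $b$ nondecreasing. By monotonicity, for every $\kappa>0$ the series $\sum_k\lambda_+(b(\kappa k))$ converges if and only if $\int^\infty\lambda_+(b(u))\,du$ does.

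First let $t\to\infty$. Since $R_k/k\to\mu$, cycle $k$ eventually lies within the log-time interval $[\mu k/2,2\mu k]$. If the integral converges, only finitely many cycles $k$ exceed $b(\mu k/2)$. If it diverges, one-dependence and the second Borel–Cantelli lemma show that infinitely many cycles $k$ exceed $b(2\mu k)$. This proves the test at $\infty$.

For $t\to0$, extend the cycles to a stationary sequence indexed by $\mathbb Z$. Bias its law by the log-time length of cycle $0$, and place the origin uniformly in that cycle. The resulting process is stationary, and by (4) it has the law of $(W_u)_{u\in\mathbb R}$ under $P_0$. The biasing preserves null sets, so the preceding argument applies to the cycles of negative index. ∎

From now on, when estimating $\lambda_\pm$, we start $Y$ with law $\nu$ and count $0$ as a regeneration time.

## 3. The upper envelope with positive jumps

Assume that $\xi$ has positive jumps. Let $q(a)=e^ap(e^a)$ be the density of $\pi$. By Lemma 2, it suffices to prove $\lambda_+(a)\asymp q(a)$ as $a\to\infty$.

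### Three known facts

Write the Wiener–Hopf factorization as $\Psi(z)=-\phi_+(-z)\phi_-(z)$, where $\phi_+$ is the Laplace exponent of $H$. Let $d$ be the drift of $H$, and $\beta(y)$ the mass its Lévy measure gives to $(y,\infty)$. The function $\beta$ is nonincreasing, and it is integrable by (H). It is not identically zero, because $\xi$ has positive jumps.

Let $I=\int_0^\infty e^{-H_s}ds$. Let $Z>0$ be the random variable with moments $EZ^n=\phi_-(1)\cdots\phi_-(n)$.

**(A)** (Patie and Savov [PS, Theorem 2.4 and the entrance-law theorem of Section 2].) For $0<\operatorname{Re}z<1$,
$$E_0X_1^{-z}=m_H^{-1}\,E[I^{z-1}]\,E[Z^{-z}].$$
In their notation the right side is $\Gamma(z)W_{\phi_-}(1-z)/\big(\phi_+'(0^+)W_{\phi_+}(z)\big)$.

**(B)** ([PS, Theorem 2.3].) This function decays faster than every power along vertical lines, unless $\xi$ is a compound Poisson process with positive drift. Likewise, $E[I^{z-1}]$ has this decay unless $H$ is a compound Poisson process with positive drift.

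**(C)** (Carmona, Petit and Yor [CPY]; see also [PRS].) The variable $I$ has a density $k$ on $(0,1/d)$, and there
$$(1-dx)k(x)=\int_x^\infty\beta(\log(y/x))\,k(y)\,dy.$$

Put $g(w)=k(e^{-w})/m_H$ and $\rho(w)=e^{-w}g(w)$. Then $\rho$ is integrable. By (A), $g$ is a probability density and
$$q(a)=E\,g(a-\log Z)\quad\text{for almost every }a. \tag{5}$$
Fact (C) becomes
$$(e^a-d)\rho(a)=\Phi(a):=\int_{-\infty}^a\beta(a-w)\rho(w)\,dw,\qquad a>\log d. \tag{6}$$

We may take $\rho$ continuous on $(\log d,\infty)$. This follows from (6) if $\beta$ is bounded, and from (B) otherwise. If $\rho(w)>0$ and $\beta(y)>0$, then (6) gives $\rho>0$ on $(w,w+y)$. We can therefore fix $a_0\ge0$ such that
$$\rho>0\text{ on }[a_0-1,\infty),\qquad e^{a_0-1}\ge2d,\qquad \int_0^\infty\beta\le\tfrac12(e^{a_0}-d).$$

### Regularity of the density

The function $\beta$ may drop abruptly or vanish. The next lemma shows that $\rho$ nevertheless cannot drop quickly.

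**Lemma 3.** (a) $g(a')\le4g(a)$ whenever $a'\ge a\ge a_0$.

(b) There are $K,\delta_0>0$ such that
$$\rho(a)>\tfrac12\exp\big(-K\delta e^{a/4}\big)\rho(a-\delta)\qquad(a\ge a_0,\ 0\le\delta\le\delta_0). \tag{7}$$

*Proof.* (a) Split the integral defining $\Phi$ at the point $a$. Since $\beta$ is nonincreasing, (6) gives
$$\sup_{[a,a']}\Phi\le\Phi(a)+\tfrac12\sup_{[a,a']}\Phi .$$
Thus $\Phi(a')\le2\Phi(a)$. Also $\Phi\le g\le2\Phi$ on $[a_0,\infty)$, which proves (a).

(b) Choose $\delta_0<1/2$ such that, for all $\delta\le\delta_0$, we have $\rho(w)>\frac12\rho(w-\delta)$ on $[a_0-\frac12,a_0+1]$ and
$$\int_v^{a_0}\rho(w)\,dw\ge\frac12\int_v^{a_0}\rho(w-\delta)\,dw\qquad(v<a_0). \tag{8}$$
The pointwise bound follows from continuity and positivity, and it gives (8) for $v\ge a_0-\frac12$. For smaller $v$, the left side of (8) is bounded below, so continuity of translation in $L^1$ suffices.

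Put $\gamma(w)=Ke^{w/4}$. Suppose (7) fails. By continuity there is a least $a$ at which it fails for some $\delta$. Then $a>a_0+1$ and $\delta>0$. Put $a'=a-\delta$, and consider the probability measure
$$Q(dy)=\beta(y)\rho(a'-y)\,dy/\Phi(a')\qquad\text{on }(0,\infty).$$

We bound $\Phi(a)$ from below. For $a_0\le w<a$ we use (7). For $w<a_0$ we use (8), which applies because $w\mapsto\beta(a-w)$ is a mixture of indicators of half-lines $(v,\infty)$. Together with Jensen's inequality, this gives
$$\Phi(a)\ge\tfrac12\Phi(a')\int e^{-\delta\gamma(a-y)}Q(dy)\ge\tfrac12\Phi(a')\exp\Big(-\delta\int\gamma(a-y)\,Q(dy)\Big).$$
Since $(e^a-d)/(e^{a'}-d)\le e^{2\delta}$, the failure of (7) forces
$$\int\big(\gamma(a)-\gamma(a-y)\big)Q(dy)\le2. \tag{9}$$

Let $y_0=40/\gamma(a)\le40/K$, and take $K\ge40/\delta_0$. Inequality (7) holds at $a'$, so $\rho(a'-y)\le2e^{40}\rho(a')$ for $y\le y_0$. Hence
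$$Q((0,y_0])\le\frac{2e^{40}}{e^{a_0}-d}\int_0^{40/K}\beta\le\frac12$$
once $K$ is large, independently of $a$ and $\delta$. The left side of (9) is then at least
$$\tfrac12\gamma(a)(1-e^{-y_0/4})\ge\gamma(a)y_0/16=5/2,$$
a contradiction. ∎

Iterating (7) gives $g(a)\ge\exp(-Ce^{a/4})$ for $a\ge a_0$.

**Lemma 4.** The density $q$ has a version that is continuous near $\infty$. For all large $a$ it satisfies
$$q(a+\delta)\ge c\,q(a)>0\qquad(0\le\delta\le e^{-a/4}).$$

*Proof.* Choose $0<z_0<z_1$ with $P(z_0\le Z\le z_1)>0$. Split the expectation in (5) as $q_1+q_2+q_3$, according to the events
$$Z<z_0,\qquad z_0\le Z\le e^{a-a_0},\qquad Z>e^{a-a_0}.$$
For large $a$, Lemma 3(a) gives $q_1(a)\le4g(a-\log z_0)\le Cq_2(a)$. Lemma 3(b) gives
$$q_2(a+\delta)\ge c\,q_2(a)\quad(0\le\delta\le e^{-a/4}),\qquad q_2(a)\ge\exp(-Ce^{a/4}). \tag{10}$$
It remains to show that $q\asymp q_2$ for a continuous version of $q$.

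Suppose $\xi$ is a compound Poisson process with positive drift. Then $0$ is irregular for $(-\infty,0)$, so $\phi_-$ is bounded, and hence so is $Z$. Thus $q_3(a)=0$ for large $a$, and the right side of (5) is continuous there by dominated convergence.

In all other cases, apply (B) and Fourier inversion on the line $\operatorname{Re}z=1/2$. This gives a smooth version of $q$ with $|q'(a)|\le Ce^{a/2}$. By concavity, $EZ^n\le\phi_-(1)^nn!$, so $Z$ has an exponential moment. Therefore
$$\int_{a-1}^{a}q_3\le P(Z>e^{a-1-a_0})\le C\exp(-ce^a).$$
Let $\varepsilon=\exp(-e^{a/2})$. The averages of $q$ over $[a-\varepsilon,a]$ and over $[a,a+\varepsilon]$ differ from $q(a)$ by at most $C\varepsilon e^{a/2}=o(q_2(a))$. By (10) and the last display, the first average is at most $Cq_2(a)$. By (10), the second is at least $cq_2(a)$. ∎

### Comparison with the cycle maximum

**Lemma 5.** Let $\delta=e^{-a/3}$. For large $a$,
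$$\pi([a-\delta,a])\ge c\,\delta\lambda_+(a),\qquad \pi((a,a+\delta])\le C\delta\lambda_+(a).$$

*Proof.* By (4), $\mu\pi(A)$ is the mean log time that a cycle spends in $A$. We use the standard bound
$$P\big(\sup_{s\le t}|\xi_s|>\eta\big)\le Ct/\eta^2\qquad(0<\eta\le1).$$
It follows by removing the jumps larger than $1$ and applying Doob's inequality.

*Lower bound.* Suppose a cycle enters $(a,\infty)$. Restart (2) at the entrance time, with $y\ge a$. With probability $1-o(1)$,
$$\sup_{s\le3e^{-a}}|\xi_s|\le\delta/4 .$$
On this event $U_{3e^{-a}}\ge y-a+\log3-\delta/4>y-a+\delta$. Hence $|W_u-(y-u)|\le\delta/4$ for $0\le u\le y-a+3\delta/4$.

During this period $W\ge a-\delta$, so $W$ avoids the support of $\nu$ and the cycle does not end. During the last $\delta/2$ units of the period, $W\in[a-\delta,a]$. This proves the first inequality.

*Upper bound.* Restart (2) at any stopping time at which $y\in[a,a+\delta]$. Let $n_0,c_0$ be given by Lemma 1(ii) with $L=0$. For large $a$, with conditional probability at least $c_0/2$, the following three events all occur:

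* the cycle ends within Lévy time $n_0$;
* $\sup_{s\le n_0}|\xi_s|\le a/12$;
* $\sup_{s\le e^{-5a/6}}|\xi_s|\le\delta$.

On the second event, (2) gives $Y_s\le a/6-\log s$ for $s\le n_0$. So $Y_s\ge a$ forces $s\le e^{-5a/6}$. The third event then gives $U_s=y+\xi_s-Y_s\le2\delta$. Thus the rest of the cycle spends log time at most $2\delta$ in $[a,\infty)$.

Let $\mathcal O$ be the total log time the cycle spends in $(a,a+\delta]$. Apply the above at the first time its accumulated occupation exceeds $2j\delta$. At that time $Y\in[a,a+\delta]$, by right continuity. We obtain
$$P(\mathcal O>2(j+1)\delta)\le(1-c_0/2)\,P(\mathcal O>2j\delta)\qquad(j\ge0).$$
Since $P(\mathcal O>0)\le\lambda_+(a)$, it follows that $E\mathcal O\le C\delta\lambda_+(a)$. ∎

By Lemma 4, $\pi([a-\delta,a])\le C\delta q(a)$ and $\pi((a,a+\delta])\ge c\delta q(a)$. Lemma 5 now gives $\lambda_+\asymp q$. This proves Theorem 1(a) when $\xi$ has positive jumps.

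## 4. Continuous crossings

**Lemma 6.** Let the cycles have durations $\ell_0,\ell_1,\dots$, measured in either clock, and suppose $E\ell_0<\infty$. Let $T$ be the entrance time, in that clock, of an open half-line that each cycle visits with probability $\lambda$. Then $ET\le C/\lambda$. If $\lambda$ is small enough, then also $ET\ge c/\lambda$.

*Proof.* Let $K$ be the index of the first cycle that visits the half-line. One-dependence gives $EK\le2/\lambda$. The event $\{K\ge k-1\}$ depends only on cycles $0,\dots,k-2$, so it is independent of $\ell_k$. Therefore
$$ET\le\sum_{k\ge0}E[\ell_k;K\ge k-1]=(EK+2)E\ell_0 .$$
For the lower bound, take $n=\lfloor1/(4\lambda)\rfloor$. Then $P(K<n)\le1/4$. For small $\lambda$, the law of large numbers gives $\sum_{k<n}\ell_k\ge nE\ell_0/2$ with probability at least $3/4$. Hence $ET\ge nE\ell_0/4$. ∎

**Proof of Theorem 1(a) without positive jumps.** Power series of the kind used here go back to Patie's work on first passage problems [Pt].

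Since $\Psi(k)/k$ increases to $x^+$, the series $F_+$ has radius of convergence $x^+$. It tends to $\infty$ at $x^+$: if $x^+<\infty$, its $n$th term at $x^+$ is at least $1/n$.

We have $\mathcal Ge^{ny}=\Psi(n)e^{ny}-ne^{(n+1)y}$. For $f(y)=F_+(e^y)$ the resulting series telescopes, and
$$\mathcal Gf(y)=e^y\qquad(y<\log x^+).$$
Termwise application of $\mathcal G$ is valid because the series and its first two derivatives converge uniformly on $(-\infty,a]$ for each $a<\log x^+$.

Take such an $a$ above the support of $\nu$, and let $T_a=\inf\{s:Y_s>a\}$. Since $Y$ has no positive jumps, it stays in $(-\infty,a]$ up to time $T_a$. Dynkin's formula gives
$$EU_{T_a\wedge s}=Ef(Y_{T_a\wedge s})-\nu(f).$$
The right side is bounded and $U_\infty=\infty$. Hence $T_a<\infty$ almost surely, and $EU_{T_a}=F_+(e^a)-\nu(f)$.

The upper bound in Lemma 6 shows that $\lambda_+(a)\to0$ as $a\uparrow\log x^+$. Both bounds then give $\lambda_+(a)\asymp1/F_+(e^a)$, and Lemma 2 finishes the proof. ∎

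**Proof of Theorem 1(b) for subordinators.** We use Lévy time. The entrance law of [BC] gives $E_0[1/X_1]=1/E\xi_1$. So by (4), the mean Lévy duration of a cycle is $\mu E_0e^{-W_0}=\mu/E\xi_1<\infty$.

Since $|\Psi(-k)|/k$ decreases to $x^-$, the series $F_-$ converges for $x>x^-$. As before, it tends to $\infty$ as $x\downarrow x^-$.

We have $\mathcal Ge^{-ny}=\Psi(-n)e^{-ny}+ne^{-(n-1)y}$. Hence $f(y)=F_-(e^y)$ satisfies $\mathcal Gf=1$ for $y>\log x^-$. Now $Y$ has no negative jumps. For $a>\log x^-$ below the support of $\nu$, Dynkin's formula shows that the mean Lévy time to enter $(-\infty,a)$ is $F_-(e^a)-\nu(f)$. Lemmas 6 and 2 finish the proof as before. ∎

## 5. The lower envelope of a non-monotone process

Suppose $\xi$ is not a subordinator. Let $T=\inf\{s:\xi_s>1\}$ and
$$r(z)=P\big(\inf_{s\le T}\xi_s<-z\big).$$
Thus $r(z)=\Lambda_-(e^{-z})$, and $r(z)=1$ for $z<0$.

The strong Markov property gives $r(z+z')\ge r(z)r(z')$ for $z,z'\ge0$. Moreover, $r(z)>0$ for some $z>0$. Otherwise $\xi$ would stay nonnegative up to $T$, hence forever by iteration, and it would be a subordinator. Consequently $r(1)>0$ and
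$$r(z+1)\ge r(1)\,r(z)\qquad(z\in\mathbb R). \tag{11}$$

For $0\le x\le1$ we have $P_x(X_t\le1)=P_{x/t}(X_1\le1/t)$. By weak convergence to $P_0$, this tends to $0$ uniformly in $x$ as $t\to\infty$. The Markov property and scaling then give
$$\sup_{x\ge0}P_x\big(\sup_{s\le t}X_s\le y\big)\le Ce^{-ct/y}\qquad(t,y>0). \tag{12}$$

**Lemma 7.** For all $z$, we have $P_0\big(\inf_{1\le t\le e}X_t<e^{-z}\big)\le Cr(z)$.

*Proof.* For $j\in\mathbb Z$ put
$$t_j=1-2^{\min(j,0)-1},\qquad\sigma_j=\inf\{t\ge t_j:X_t>e^j\},$$
$$\mathcal E_j=\{\sigma_j\le e,\ X\le e^{j+1}\text{ on }[t_{j+1},\sigma_j]\}.$$
Suppose $X_t<e^{-z}$ for some $t\in[1,e]$. On $[1/2,e]$ the path is bounded away from $0$ and $\infty$, so there is a largest $j$ with $\sigma_j\le t$. For this $j$ we have $X\le e^{j+1}$ on $[t_{j+1},t]$. Thus $\mathcal E_j$ occurs, and after $\sigma_j$ the process goes below $e^{-z}$ before it goes above $e^{j+1}$.

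Since $X_{\sigma_j}\ge e^j$, the strong Markov property bounds the probability in the lemma by
$$\sum_{j\in\mathbb Z}P_0(\mathcal E_j)\,r(z+j).$$

For $j<0$ we have $t_j-t_{j+1}=2^{j-1}$, so (12) gives $P_0(\mathcal E_j)\le C\exp(-c(e/2)^{|j|})$. By (11), $r(z+j)\le r(1)^{-|j|}r(z)$. These terms therefore sum to at most $Cr(z)$.

For $j\ge0$ we have $r(z+j)\le r(z)$. Choose $M$ such that $P_1(\sup_{t\le e}X_t\le e^M)\ge1/2$. On $\mathcal E_j$ we have $1\le X_{\sigma_j}\le e^{j+1}$, so scaling and the strong Markov property give
$$P_0(\mathcal E_j)\le2P_0\Big(e^j\le\sup_{1/2\le t\le e}X_t\le e^{j+1+M}\Big).$$
The right side is summable in $j$. ∎

**Proof of Theorem 1(b) when $\xi$ is not a subordinator.** Write $h(t)=te^{-b(|\log t|)}$ with $b$ nondecreasing. By Lemma 2, the probability in question depends only on $b$, and not on the endpoint or the starting point. So we may take $t\to\infty$ and choose the starting point separately for each implication.

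Suppose $\int^\infty r(b(u))\,du<\infty$. By scaling, Lemma 7 and (11),
$$P_0\big(X_t<h(t)\text{ for some }t\in[e^n,e^{n+1}]\big)\le Cr(b(n)-1)\le Cr(b(n)).$$
This is summable, so the probability of infinitely many crossings is $0$.

Now suppose the integral diverges, and work under $P_1$. Put $T_0=0$ and $T_{k+1}=\inf\{s>T_k:\xi_s>\xi_{T_k}+1\}$. Define
$$\Delta_k=\xi_{T_{k+1}}-\xi_{T_k},\qquad D_k=\xi_{T_k}-\inf_{[T_k,T_{k+1}]}\xi,\qquad G_k=\int_{T_k}^{T_{k+1}}e^{\xi_s-\xi_{T_k}}ds .$$
These triples are independent and identically distributed, and $P(D_k>z)=r(z)$. We have $E\Delta_0<\infty$ by (H) and Wald's identity, and $EG_0<\infty$ by (12).

The corresponding times for $X$ are $\tau_k=\sum_{i<k}e^{\xi_{T_i}}G_i$. They tend to $\infty$. By the law of large numbers, there is a constant $\kappa$ such that $\log\tau_{k+1}\le\kappa k$ eventually.

Choose $L$ with $P(\Delta_0\le L,\ G_0\ge e^{-L})>0$. The events
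$$\{\Delta_{k-1}\le L,\ G_{k-1}\ge e^{-L},\ D_k>b(\kappa k)+2L\},\qquad k\text{ even},$$
are independent. By (11) and monotonicity, their probabilities have infinite sum, so infinitely many of them occur.

On the $k$th event, $\tau_k\ge e^{\xi_{T_k}-2L}$. For large $k$, some $t\in[\tau_k,\tau_{k+1}]$ then satisfies
$$X_t<e^{\xi_{T_k}-2L-b(\kappa k)}\le te^{-b(\log t)}=h(t).$$
This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** The function $\phi(s)=\Psi(s)/s$ is a Bernstein function, so it is increasing and concave. The function $N(s)=s^2\phi'(s)=s\Psi'(s)-\Psi(s)$ is positive and increasing. For $s\ge1$ we have $\phi(s)\le\phi(1)+N(s)\le CN(s)$, and hence
$$c/s^2\le\phi'(s)/\phi(s)\le1/s. \tag{13}$$

Let $x=\phi(\theta)$ with $\theta\to\infty$, and put $\sigma^2=\phi(\theta)/\phi'(\theta)$. By (13), $\theta\le\sigma^2\le C\theta^2$. The function
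$$\ell(s)=\int_1^s\log\big(x/\phi(v)\big)\,dv$$
is concave, with its maximum at $\theta$. On $[\theta/2,2\theta]$ we have $\phi\asymp x$. There we also have $-\ell''\asymp\sigma^{-2}$, because $\phi'$ decreases and $N$ increases.

Write $F_+(x)=\sum_n w_n/n$, where $w_n=x^n/\prod_{k\le n}\phi(k)$. The trapezoid rule for the increasing concave function $\log\phi$ has bounded total error. So, uniformly in $n$ and $x$,
$$w_n\asymp xe^{\ell(n)}/\sqrt{\phi(n)} .$$
Put $M=\sqrt x\,e^{\ell(\theta)}$ and split the sum into three ranges.

* For $\theta/2\le n\le2\theta$, comparison with a Gaussian sum gives a contribution $\asymp M\sigma/\theta$.
* For $n>2\theta$ we have $\ell'\le-c\theta/\sigma^2$. The contribution is at most $CM\sigma^2/\theta^2\le CM\sigma/\theta$.
* For $k\le\theta/2$, (13) gives $w_k/w_{k-1}\ge\phi(2k)/\phi(k)\ge e^{c/k}$. Hence $w_n\le Cw_{\lfloor\theta/2\rfloor}(n/\theta)^c$ for $n<\theta/2$. The contribution is at most $Cw_{\lfloor\theta/2\rfloor}\le CMe^{-c\theta^2/\sigma^2}\le CM\sigma/\theta$.

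Thus $F_+(x)\asymp M\sigma/\theta=xe^{\ell(\theta)}/\sqrt{N(\theta)}$. By Fubini's theorem, $\ell(\theta)=\int_{\Psi(1)}^x(\theta(y)-1)\,dy/y$, and the result follows. ∎

**Proof of Corollary 3.** (1) For $h(t)=tF_+^{-1}(|\log t|)$, the test integral is $\int^\infty du/u=\infty$. So the limsup is at least $1$. If $x^+<\infty$, the reverse inequality follows from the bound $X_t\le X_0+x^+t$.

If $x^+=\infty$, put $f(a)=\log F_+(e^a)$, which is convex. Since $\Psi(k)\le Ck^2$, we have $f(a)\ge ce^a$ for large $a$. Hence $f'(a)\ge a$ for large $a$. For $\varepsilon>0$, the test integral for $e^\varepsilon h$ is
$$\int^\infty f'(a)e^{f(a)-f(a+\varepsilon)}da\le\int^\infty f'(a)e^{-\varepsilon f'(a)}da<\infty .$$
So the limsup is at most $1$.

(3) The same argument applies to $f(a)=\log F_-(e^{-a})$. It uses $|\Psi(-k)|\ge|\Psi(-1)|$ when $x^-=0$, and $X_t\ge x^-t$ when $x^->0$.

(2) By Section 3, $\Lambda_+$ is comparable to a nonincreasing function. Suppose $\liminf p(2x)/p(x)>0$. Then the test gives the same answer for all constant multiples of $h$, so the limsup is $0$ or $\infty$.

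Otherwise, choose $x_n\uparrow\infty$ with $\Lambda_+(2x_n)\le2^{-n}\Lambda_+(x_n)$. Let $h(t)/t=x_n$ when $|\log t|$ lies in the $n$th of consecutive intervals of lengths $1/\Lambda_+(x_n)$. The test integral diverges for $h$ and converges for $2h$. Applying Theorem 1 to the rational multiples of $h$ shows that $\limsup X_t/h(t)$ is almost surely a constant in $[1,2]$. Multiplying $h$ by that constant gives the required function.

(4) By (11), the test gives the same answer for all constant multiples of $h$. ∎
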